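\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Rigorous phase boundary between an array of 1D Luttinger liquids and a 3D Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a square array of Luttinger liquids with tunnel coupling $J$, the low-energy model of bosons in a two-dimensional optical lattice. Its transition to a 3D condensate has so far been located by approximations and simulations. We prove that the transition exists for every Luttinger parameter $K>1/2$ and every temperature. From the Tonks limit to weak interactions, the critical coupling obeys $J_{\rm MF}\le J_c<1.69\,J_{\rm MF}$, where $J_{\rm MF}$ is the chain mean-field value. The law $T_c\propto J^{2K/(4K-1)}$ therefore holds with a prefactor between 70 and 100 percent of the mean-field one. We also bound the condensate density at low temperature from below by an explicit multiple of $J^{1/(4K-1)}$. The proofs retain all quantum and thermal phase fluctuations.
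\end{abstract}

\maketitle

Many ordered states of matter are built from parts that cannot order alone. A spin ladder or a one-dimensional Bose gas has no long-range order at finite temperature, but a weakly coupled array of them is expected to order \cite{Efetov,Tsvelik}. The ordering temperature is usually computed by chain mean-field theory, which treats one chain exactly and replaces its neighbors by an average field \cite{Scalapino}. This approximation is also used to infer interchain couplings from measurements. Its error is governed by the number of neighbors and need not become small with the coupling.

Ultracold atoms allow the coupling to be tuned. Vogler \textit{et al.} \cite{Vogler} measured the boundary between 1D Bose gases and a 3D condensate in a two-dimensional optical lattice. They compared it with the chain mean-field prediction \cite{Ho,Cazalilla} for the critical 1D density,
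\begin{equation}
n_{\rm crit}=f(K)\,J^{K/(1-2K)}\,T^{(4K-1)/(4K-2)},
\label{scaling}
\end{equation}
where $K\ge1$ is the Luttinger parameter. They found this estimate too low, and an ideal-gas estimate too high in deep lattices. Neither curve was shown to be a bound.

Later, Hartree-Fock-Bogoliubov-Popov theory improved the agreement with these data and gave $T_c\propto J^{1/2}$ for weak interactions \cite{Irsigler}. The best values for the correction to chain mean-field theory come from expansions in the inverse coordination number \cite{Irkhin} and from quantum Monte Carlo simulations \cite{Yasuda,Bollmark}. They amount to multiplying $J$ by a factor near $0.7$, which has been argued to be universal \cite{Hastings}. On the rigorous side, order is known in the ground state of 2D quantum XY and rotor models \cite{KLS,Rotors}, and a proof of condensation in the dilute 3D hard-sphere gas has been announced \cite{OpenAI}. We know of no proof that coupled Luttinger liquids condense, and of no proven bound on the error of Eq.~(\ref{scaling}). Here we give both.

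We set $\hbar=k_B=1$ and place the tubes on the sites $x$ of an $L\times L$ torus, with $L\ge4$ even. The model from which Eq.~(\ref{scaling}) was derived \cite{Cazalilla} has the action
\begin{align}
S=\int\! dz\!\int_0^{1/T}\!\! d\tau\Big\{&\frac{K}{2\pi}\sum_x\Big[v(\partial_z\theta_x)^2+\frac{(\partial_\tau\theta_x)^2}{v}\Big]\nonumber\\
&-2J\sum_{\av{xy}}\re\psi_x^*\psi_y\Big\}.
\label{model}
\end{align}
Here $v$ is the sound velocity, $\theta_x$ is periodic in $\tau$, and each bond is counted once. The field $\psi_x\propto e^{i\theta_x}$ is normalized so that an isolated tube at $T=0$ has $\av{\psi^*(z)\psi(0)}=A|z|^{-\eta}$, with $\eta=1/(2K)$. We assume $K>1/2$, that is, $\eta<1$.

To define the model precisely, let $\kappa=2\pi T/v$ and $p=(s,t)=(\kappa z,2\pi T\tau)$. Each tube becomes a cylinder with measure $dp=ds\,dt/2\pi$. We keep the Matsubara modes up to a cutoff $N$,
\begin{equation}
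\theta^N_x(p)=\varphi_x(s)+\sum_{\omega=1}^N\big[a_{x\omega}(s)\cos\omega t+b_{x\omega}(s)\sin\omega t\big].
\end{equation}
For $J=0$ all modes are independent. The angle $\varphi_x$ is a Brownian motion with variance $\eta|s|$ and uniform $\varphi_x(0)$. The $a_{x\omega}$ and $b_{x\omega}$ are centered Gaussian processes with covariance $(\eta/\omega)e^{-\omega|s-s'|}$. We denote this free average by $\E$ and write $\psi_x=(A\kappa^\eta)^{1/2}V_x$, where
\begin{equation}
V_x=Z_Ne^{i\theta^N_x},\qquad Z_N=\exp\Big(\frac\eta2\sum_{\omega=1}^N\frac1\omega\Big).
\end{equation}
The coupled average is $\av F=\E[Fe^U]/\E[e^U]$, with
\begin{equation}
U=\lambda\sum_{\av{xy}}\int_{|s|<\ell}\!dp\;\re V_x^*V_y,\qquad \lambda=\frac{4\pi JA}{v}\kappa^{\eta-2}.
\label{U}
\end{equation}
We let $N\to\infty$ and then $\ell\to\infty$ through the integers. The 1D density of atoms in the zero-momentum orbital is $n_0=A\kappa^\eta\limsup_{L\to\infty}\rho_L$, where
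\begin{equation}
\rho_L=\av{|\Psi|^2},\qquad \Psi=\frac1{L^3}\sum_x\int_0^L\!ds\,V_x(s,0).
\end{equation}
Thus $n_0>0$ means long-range order in all three directions.

An isolated tube has the correlation function $g=|\sigma|^{-\eta}$, where $\sigma(p,p')=2\sinh\frac12[s-s'+i(t-t')]$. With $p'=0$ this reads $g=e^{-\eta|s|/2}|1-e^{-|s|+it}|^{-\eta}$. The binomial series then gives the static susceptibility
\begin{equation}
\chi=\int\!dp\,g=\sum_{j\ge0}\frac{4\alpha_j^2}{\eta+4j},\qquad\alpha_j=\frac{\Gamma(j+\eta/2)}{j!\,\Gamma(\eta/2)}.
\label{chi}
\end{equation}
Chain mean-field theory puts the transition at $4J\int dz\,d\tau\av{\psi^*\psi}_{J=0}=1$. This is $2\lambda\chi=1$, or
\begin{equation}
J_{\rm MF}=\frac{v\,\kappa^{2-\eta}}{8\pi A\chi}.
\end{equation}
Let $\epsilon_k=4-2\cos k_1-2\cos k_2$, and let $I$ be the average of $\epsilon_k^{-1/2}$ over the Brillouin zone. We prove the following.

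\textbf{Theorem.} \textit{For every $K>1/2$ and $T>0$ there is a coupling $J_c$ such that $n_0=0$ for $J<J_c$ and $n_0>0$ for $J>J_c$. It satisfies}
\begin{equation}
J_{\rm MF}\le J_c\le J_+:=\eta\chi I^2\,J_{\rm MF},
\label{main}
\end{equation}
\textit{where $\eta\chi I^2<1.69$ for $K\ge1$ and $\eta\chi I^2<1.84$ for all $K>1/2$. For $J>J_+$,}
\begin{equation}
n_0\ge A\kappa^\eta\big(1-\sqrt{J_+/J}\big)^2.
\label{n0T}
\end{equation}
\textit{For every fixed $J>0$,}
\begin{equation}
\liminf_{T\to0}n_0\ge\Big(1-\frac1{4K}\Big)^2A\Big(0.47\,\frac{JA}{Kv}\Big)^{1/(4K-1)}.
\label{n00}
\end{equation}

The lower bound on $J_c$ is proved at $N=\infty$ and finite $\ell$, the upper bound at finite $N$ and $\ell=\infty$. We therefore first show that the two limits exist and commute, using standard constructive methods \cite{Deutsch,Froehlich,JSW,SHK}. Take one free tube with factors $V$ at points $p_i$ and $V^*$ at points $q_i$. The average vanishes unless the two sets have equal size, and then it equals
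\begin{equation}
W_N=\frac{\prod_{i,i'}g_N(p_i,q_{i'})}{\prod_{i<i'}g_N(p_i,p_{i'})\,g_N(q_i,q_{i'})},
\end{equation}
where $\ln g_N=-\eta|s|/2+\eta\sum_{\omega\le N}e^{-\omega|s|}\cos(\omega t)/\omega$ for points separated by $(s,t)$. For $N\to\infty$, Cauchy's determinant identity gives $W=|\det[1/\sigma(p_i,q_{i'})]|^\eta$. We expand the determinant along its first row and use $|\sum_iz_i|^\eta\le\sum_i|z_i|^\eta$. This yields
\begin{equation}
W\le\sum_ig(p_1,q_i)\,W^{(1,i)},
\label{wick}
\end{equation}
where $W^{(1,i)}$ is the weight with $p_1$ and $q_i$ removed. By iteration, $W$ is at most the permanent of the matrix $g(p_i,q_{i'})$.

A cruder bound holds uniformly in $N$. Let $d$ be the distance on the cylinder and $d_N=\max(d,1/N)$, which obeys the triangle inequality. For $|s|\le\ell$, the ratio $g_N/d_N^{-\eta}$ lies between two positive constants independent of $N$. If $(p,q)$ is the closest pair of opposite charges, then $d_N(p,p_i)\le2d_N(q,p_i)$ and $d_N(q,q_i)\le2d_N(p,q_i)$ for all other charges. Removing such pairs one at a time bounds $W_N$ by the permanent of $g$, times a constant that depends only on $\ell$, $\eta$ and the number of charges.

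Now consider a mixed moment of $\Psi$, $\Psi^*$ and $U$. Each factor $U$ is a hop between two different tubes. After each tube is bounded by its permanent, every term splits into chains that join two sources and loops of at least two hops. Since $\eta<1$, both $\int dq\,g(p,q)^2$ and the integral of $g$ along a line are bounded uniformly in $p$. Hence a chain or loop of $r$ hops contributes at most $C^{r+1}$, with $C$ depending on $L$, $\ell$, $\lambda$ and $\eta$. By dominated convergence, all moments tend to the integrals built from $W$. The variables $U$ and $\Psi$ are martingales in $N$, so they converge in every $L^r$.

To sum the series in $\lambda$, choose $\eta<\eta'<1$ and note that $W^{\eta'/\eta}$ is the weight for the exponent $\eta'$. With $r$ hops and at most two sources, the permanents have at most $(r+1)!$ terms. H\"older's inequality therefore bounds the moment by $C^{r+1}[(r+1)!]^{\eta/\eta'}$. This bound is uniform in the position of a point source, provided the other source is integrated along a line. The expansion of $e^U$ thus converges for all $\lambda$. By Jensen's inequality, the exponential moments of $U$ at finite $N$ are bounded by those at $N=\infty$. Hence $e^U$ also converges in every $L^r$.

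For the limit $\ell\to\infty$, let $\nu$ be the free distribution of all modes on a cross section $s=\mathrm{const}$. Let $\mathcal T_N$ be the self-adjoint transfer operator on $L^2(\nu)$ for a unit interval, weighted by $e^U$ on that interval. It is compact for finite $N$. Nelson's hypercontractive inequality \cite{Nelson} and the boundedness of the heat kernel on the circle give
\begin{equation}
\|f_1f_2\|_{\beta}\le C\|f_1\|_2\|f_2\|_2,\qquad\beta=\frac2{1+e^{-1}}>1,
\label{hyper}
\end{equation}
for functions of two cross sections at distance at least one. With H\"older's inequality, this shows that $\mathcal T_N\to\mathcal T_\infty$ in norm. The limit is compact. It is also positivity improving, because $e^U>0$ and the free evolution has this property. Its top eigenvalue is therefore simple, and the positive top eigenvectors converge, $\Omega_N\to\Omega_\infty$.

The average of $|\Psi|^2$ can be computed on $|s|\le L$, with the normalized vector $\mathcal T_N^{\ell-L}1$ at both ends. This vector tends to $\Omega_\infty$ in either order of limits. By Eq.~(\ref{hyper}), both orders give the same $\rho_L$.

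We also need Ginibre's inequality \cite{Ginibre,Park}. Let $N$ and $\ell$ be finite, and let $X$ be a real linear functional of the phases in which each $\varphi_x(0)$ has an integer coefficient. Then
\begin{equation}
\frac{d}{d\lambda}\av{\cos X}\ge0.
\label{ginibre}
\end{equation}
To see this, write two independent copies of the free field as $\theta_+\pm\theta_-$. Here $\theta_\pm$ are independent and identically distributed, with halved variances and uniform initial angles. The difference of the two copies of $\cos X$ is $-2\sin X_+\sin X_-$, and their sum is $2\cos X_+\cos X_-$. On expanding the two Boltzmann factors, the derivative becomes a sum of squares with positive coefficients. Since $|\Psi|^2$ is a positive combination of such cosines, $n_0$ is nondecreasing in $J$. This defines $J_c\in[0,\infty]$.

We begin with weak coupling and take $N=\infty$. Every term in the expansion of $e^U$ is an integral of a product of weights $W\ge0$. We apply Eq.~(\ref{wick}) to the tube that carries a source $V_x(p)$. The source pairs either with the other source $V_y^*(p')$ or with one of the $r$ hops $\frac\lambda2V_x^*(q)V_{x'}(q)$. In the second case it leaves a new source in the neighboring tube $x'$. Summing over $r$, we find that $G_{xy}(p,p')=\av{V_x(p)V_y^*(p')}$ obeys
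\begin{align}
G_{xy}(p,p')\le{}&\delta_{xy}\,g(p,p')\nonumber\\
&+\frac\lambda2\sum_{x'\sim x}\int_{|s|<\ell}\!\!dq\;g(p,q)\,G_{x'y}(q,p').
\label{simon}
\end{align}
This is a version, for Luttinger liquids, of the Simon-Lieb inequality for classical spins \cite{Simon}. Let $Y$ be the supremum of $\sum_y\int_0^Lds'\,G_{xy}(p,(s',0))$ over $x$ and over $p$ with $|s|\le\ell$. It is finite by the moment bound above. Equation~(\ref{simon}) gives $Y\le B+2\lambda\chi Y$, where $B=\int ds\,|2\sinh(s/2)|^{-\eta}<\infty$. For $2\lambda\chi<1$ we obtain, uniformly in $\ell$,
\begin{equation}
\rho_L\le\frac{Y}{L^3}\le\frac{B}{L^3(1-2\lambda\chi)}.
\end{equation}
There is no condensate, and $J_c\ge J_{\rm MF}$.

To prove order at stronger coupling, we take $N$ finite and $\ell=\infty$. The standard argument \cite{KLS,Rotors} bounds each Fourier mode of the order parameter by a susceptibility and an energy sum rule, and compares the total with its fixed length. Applied to $V$, this fails as $N\to\infty$, because both the length and the sum rule diverge. We instead correlate $V$ with the smooth field $u_x=e^{i\theta_x^M}$, which contains only the modes up to a fixed $M\le N$. The susceptibility bound is applied to $V$ alone and the sum rule to $u$ alone. Their overlap stays positive without the cutoff, since Eq.~(\ref{ginibre}) gives
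\begin{equation}
\av{u_x^*V_x}=Z_N\av{\cos(\theta^N_x-\theta^M_x)}\ge Z_M.
\label{overlap}
\end{equation}

The evolution along the tubes is generated by
\begin{align}
H=\sum_x\Big[&-\frac\eta2\partial_{\varphi_x}^2+\sum_{\omega=1}^N\sum_{c=a_{x\omega},b_{x\omega}}(-\eta\partial_c^2+\omega c\,\partial_c)\Big]\nonumber\\
&-\lambda\sum_{\av{xy}}\int\frac{dt}{2\pi}\re V_x^*V_y-E_0.
\end{align}
This operator has discrete spectrum and a unique positive ground state $\Omega$, whose energy is set to zero by $E_0$. For functions of a cross section, $\av{F^*(0)F'(s)}=(F\Omega,e^{-|s|H}F'\Omega)$. An integration by parts gives the sum rule
\begin{equation}
(F\Omega,HF\Omega)=\sum_x\Big\langle\frac\eta2|\partial_{\varphi_x}F|^2+\eta\sum_{\omega,c}|\partial_cF|^2\Big\rangle.
\label{dirichlet}
\end{equation}
Define $u_{x\omega}=\int\frac{dt}{2\pi}e^{-i\omega t}u_x$ for $\omega\in\mathbb Z$ and $u_{k\omega}=L^{-1}\sum_xe^{-ikx}u_{x\omega}$, and likewise for $V$. The weights $w_\omega=\av{|u_{x\omega}|^2}$ sum to one. The derivatives with respect to $a_{xj}$ and $b_{xj}$ shift $\omega$ by $\pm j$ for $j\le M$, and vanish for $j>M$. Equation~(\ref{dirichlet}) therefore becomes
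\begin{equation}
(u_{k\omega}\Omega,Hu_{k\omega}\Omega)=\frac\eta2P_\omega,\qquad P_\omega=\sum_{|j|\le M}w_{\omega+j}.
\label{fsum}
\end{equation}

For the susceptibility we use the infrared bound of Fr\"ohlich, Simon and Spencer \cite{FSS}. Consider bounded spins in a real Hilbert space on an even torus, with the same single-site distribution at every site and the weight $\exp(-\frac\lambda2\sum_{\av{xy}}\|V_x-V_y\|^2)$. For every test field $h$, the bound states that
\begin{equation}
\Big\langle\Big[\sum_x(V_x,\Delta h_x)\Big]^2\Big\rangle\le\frac1\lambda\sum_x(h_x,-\Delta h_x),
\end{equation}
where $\Delta$ is the lattice Laplacian. The infinite-dimensional case follows from the finite-dimensional one by projection and dominated convergence.

At finite $\ell$ we regard a whole tube as one spin, with the inner product $\re\int_{|s|<\ell}dp\,V^*h$. Since $|V_x|=Z_N$ is constant, $e^U$ has the required form. We choose $h_x=L^{-1}e^{ikx+i\omega t}$ for $0<s<b$ and zero elsewhere, and then $i$ times this function. Adding the two bounds gives $\av{|\int_0^bds\,V_{k\omega}|^2}\le2b/(\lambda\epsilon_k)$. We let $\ell\to\infty$, divide by $b$, and let $b\to\infty$. Phase symmetry makes $V_{k\omega}\Omega$ orthogonal to $\Omega$, so
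\begin{equation}
(V_{k\omega}\Omega,H^{-1}V_{k\omega}\Omega)\le\frac1{\lambda\epsilon_k}\qquad(k\ne0).
\label{ir}
\end{equation}

The Schwarz inequality now joins Eqs.~(\ref{fsum}) and (\ref{ir}):
\begin{equation}
|\av{u_{k\omega}^*V_{k\omega}}|\le\sqrt{\frac{\eta P_\omega}{2\lambda\epsilon_k}}.
\end{equation}
By Parseval's identity and translation invariance in $x$ and $t$, the overlap (\ref{overlap}) equals $L^{-2}\sum_{k,\omega}\av{u_{k\omega}^*V_{k\omega}}$. The terms with $k=0$ add up to $\av{\bar u^*\bar V}$, where the bar denotes the average over tubes at $t=0$. Consequently
\begin{equation}
\re\av{\bar u^*\bar V}\ge Z_M-S_MI_L\sqrt{\eta/2\lambda},
\label{k0}
\end{equation}
with $S_M=\sum_\omega\sqrt{P_\omega}$ and $I_L=L^{-2}\sum_{k\ne0}\epsilon_k^{-1/2}$. In two dimensions $I_L$ converges to the finite value $I$.

It remains to extend this order along the tubes. Let $F(y)=(1-e^{-y})/y$ with $y=LH$. Then
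\begin{align}
\av{\bar u^*(0)\Psi}&=(\bar u\Omega,F\,\bar V\Omega),\nonumber\\
\rho_L&=\big(\bar V\Omega,\,2y^{-1}(1-F)\,\bar V\Omega\big).
\end{align}
The first expression has modulus at most $\sqrt{\rho_L}$, since $|\bar u|\le1$. Equation~(\ref{dirichlet}) gives $\|H^{1/2}\bar u\Omega\|^2=\eta(2M+1)/(2L^2)$. From $0\le1-F\le1$ we get $\|H^{-1/2}(1-F)\bar V\Omega\|^2\le L\rho_L/2$. Writing $1=F+(1-F)$ in Eq.~(\ref{k0}) and using the Schwarz inequality again, we arrive at
\begin{equation}
\sqrt{\rho_L}\,\bigg[1+\sqrt{\frac{\eta(2M+1)}{4L}}\bigg]\ge Z_M-S_MI_L\sqrt{\frac{\eta}{2\lambda}}.
\label{master}
\end{equation}

For $M=0$ the field $u_x$ does not depend on $t$, so $S_0=Z_0=1$. Nothing in Eq.~(\ref{master}) except $\rho_L$ then depends on $N$. We let $N\to\infty$ and then $L\to\infty$, and find
\begin{equation}
\liminf_{L\to\infty}\sqrt{\rho_L}\ge1-\delta,\qquad\delta=I\sqrt{\frac{\eta}{2\lambda}}=\sqrt{\frac{J_+}{J}}.
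\end{equation}
This proves Eqs.~(\ref{main}) and (\ref{n0T}). With $N=M=0$ the model is the quantum rotor model, and the argument reduces to that of Ref.~\cite{Rotors}. What is new is that the same threshold survives the inclusion of all quantum modes of the tubes.

The width of the corridor can be estimated by hand. Let $c_j=4^{-j}\binom{2j}{j}$, which satisfies $c_j^2\le1/[\pi(j+\frac14)]$ \cite{Kazarinoff}. The $2j$th moment of $(\cos k_1+\cos k_2)/2$ is $c_j^2$, so $2I=\sum_jc_{2j}c_j^2$. Each term is at most $(2\pi^3)^{-1/2}(j+\frac18)^{-3/2}$. Keeping three terms and bounding the rest by the integral from $j=5/2$ gives
\begin{equation}
2I\le1+\frac3{32}+\frac{315}{8192}+\frac{2}{\sqrt{2\pi^3\cdot21/8}}<1.289.
\end{equation}
By Eq.~(\ref{chi}), $\eta\chi/4=1+\sum_{j\ge1}\alpha_j^2\eta/(\eta+4j)$, which increases with $\eta$. At $\eta=1/2$ the sequence $j\alpha_j^2$ decreases from $1/16$, so $\eta\chi/4\le1+\pi^2/768<1.013$. At $\eta=1$ we have $\alpha_j=c_j$, so $\eta\chi/4\le1+1/(3\pi)<1.107$. Multiplying by $4I^2<1.662$ gives the constants $1.69$ and $1.84$.

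These bounds confine the phase diagram. The model depends on $J$ and $T$ only through $\lambda$, and the critical value of $\lambda$ is now known to be positive and finite. Hence $T_c\propto J^{2K/(4K-1)}$ holds exactly, and
\begin{equation}
0.70\,T_{\rm MF}<T_c\le T_{\rm MF}\qquad(K\ge1).
\end{equation}
For a Galilean invariant gas of density $n$ and mass $m$, one has $vK=\pi n/m$ and $A\propto n^{1-\eta}$ at fixed $K$ \cite{Cazalilla}. Equation~(\ref{scaling}) then follows, with a prefactor obeying
\begin{equation}
1\le f(K)/f_{\rm MF}(K)<1.69^{K/(2K-1)}.
\end{equation}
The Monte Carlo results for hard-core bosons in Ref.~\cite{Bollmark} correspond to $J_c/J_{\rm MF}$ between $1.35$ and $1.52$, inside our corridor.

We can also compare the two estimates of Ref.~\cite{Vogler}. For weak interactions, $K\gg1$, we have $A\kappa^\eta\simeq n$ and $\eta\chi\simeq4$, so that $\lambda/\eta\simeq2Jn^2/(mT^2)$. To leading order, Eq.~(\ref{main}) becomes
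\begin{equation}
\frac14\le\frac{n_{\rm crit}}{T\sqrt{m/J}}\le\frac I2<0.323.
\end{equation}
The left end is the mean-field value. An ideal gas with dispersion $k_z^2/2m+J\epsilon_k$ and $J\ll T$ gives $I/\sqrt2$ for the same ratio, which exceeds our upper bound by a factor $\sqrt2$. In this regime, chain mean-field theory can only underestimate the critical density, by less than a factor $1.3$, and the ideal gas must overestimate it. These are the two signs seen in the experiment for deep lattices.

Deep in the condensate phase, the bound (\ref{n0T}) deteriorates because $\kappa\to0$. We repair this by increasing $M$. Applying Eq.~(\ref{ginibre}) to $X=\varepsilon\,\partial_t\theta_x^M$ and letting $\varepsilon\to0$ shows that $\av{(\partial_t\theta^M_x)^2}$ is at most its free value. Thus $\sum_\omega\omega^2w_\omega\le\eta M(M+1)/2$. With $\bar M=M+\frac12$, we have $\sum_\omega P_\omega=2\bar M$ and
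\begin{equation}
\sum_\omega\omega^2P_\omega\le2\bar M\Big(\frac\eta2+\frac13\Big)M(M+1)\le2\bar M^3.
\end{equation}
The Schwarz inequality then gives
\begin{equation}
S_M^2\le4\bar M^3\sum_\omega\frac1{\bar M^2+\omega^2}=4\pi\bar M^2\coth(\pi\bar M)\le16\bar M^2.
\end{equation}
So $S_M\le4M+2$ for all $N$, while $Z_M\ge(M+1)^{\eta/2}$. Taking $M$ to be the integer part of $y>0$ in Eq.~(\ref{master}), we get $\liminf_L\sqrt{\rho_L}\ge y^{\eta/2}-(4y+2)\delta$. The choice $y=(\eta/8\delta)^{2/(2-\eta)}$ yields
\begin{equation}
\sqrt{\frac{n_0}{A}}\ge\Big(1-\frac\eta2\Big)\Big(\frac{\pi\eta JA}{8I^2v}\Big)^{\eta/(4-2\eta)}-2\delta\kappa^{\eta/2}.
\end{equation}
The last term vanishes as $T\to0$. Since $\pi/(16I^2)>0.47$, this proves Eq.~(\ref{n00}) and completes the proof of the theorem. An arbitrarily weak coupling therefore produces a condensate, and its density is at least of the order predicted by mean-field theory \cite{Cazalilla}.

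We have replaced the two approximate phase boundaries of Ref.~\cite{Vogler} by proven bounds, for the model (\ref{model}). We have not derived that model from the microscopic Bose gas. It is expected to apply when $T$ and $J$ are well below the chemical potential. In Ref.~\cite{Vogler} the chemical potential was comparable to $T$, so a quantitative test requires colder samples. We have also not proved the strict inequality $J_c>J_{\rm MF}$ that simulations indicate. Within the model, a coupling inferred from a measured $T_c$ by chain mean-field theory is never too large and, for $K\ge1$, is at least 59 percent of the true value. The same statement applies to spin chains and ladders whenever their low-energy theory is given by Eq.~(\ref{model}).

\end{document}
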